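\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Maximality of the relatives of $\vec F_3$]{On the maximality of the relatives of the oriented subgroup $\vec F_3$ in Brown-Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aiello and Nagnibeda proved that Jones's oriented subgroup $\vec F_3$ lies in only three subgroups of the Brown-Thompson group $F_3$. They asked whether the subgroups $H_T$, obtained by substituting a fixed tree $T$ for every caret, have a similar maximality property. We settle this for all trees and all the groups $F_n$. The subgroup $H_T$ is maximal in its normal closure if and only if $T$ has no non-trivial tiling and its leaves are not all at the same depth. Almost all binary trees qualify. When the leaves are at the same depth, we list the largest subgroups that contain $H_T$ but not the commutator subgroup. One of them is $\vec F_3$, and the three-subgroup theorem extends to a family indexed by all $n\geq3$ and all primes.
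\end{abstract}
\maketitle

\section*{Introduction}
The stabilizers of points of $(0,1)$, called parabolic subgroups, are maximal subgroups of infinite index in Thompson's group $F=F_2$ \cite{Sav}. Golan and M.~Sapir \cite{GS} found the first example of a different kind, by showing that Jones's oriented subgroup $\vec F$ is maximal in a subgroup of index $2$ isomorphic to $F$. Aiello and Nagnibeda \cite{AN} proved the ternary analogue: the only subgroups of $F_3$ containing the oriented subgroup $\vec F_3$ are $\vec F_3$, a subgroup $G_3$ of index $2$, and $F_3$.

They also proposed a general source of examples. If $T$ is an $n$-ary tree with $k$ leaves, substituting $T$ for each caret embeds $F_k$ in $F_n$ \cite{Ren}. We call the image $H_T$. Problem~1 of \cite{AN} asks for the index and the maximality of $H_T$ in a subgroup of index $2$ of $F_n$, when $T$ is the right vine with two carets. Problem~2 asks the same for an arbitrary binary tree, inside the corresponding rectangular subgroup of $F$.

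Some special trees have been treated since. Golan \cite{G1} proved maximality for binary vines with a prime number of carets. For the complete binary tree of depth $2$, Aiello and Nagnibeda \cite{AN2} found three intermediate subgroups. Other constructions have settled the existence question: every $F_n$ has non-parabolic maximal subgroups of infinite index isomorphic to $F_{2n-1}$ (Golan and E.~Sapir \cite{GES}) and to $F_n$ (Golan \cite{G2}). The paper \cite{G2} also shows that $\vec F_3\cong F_4$, and it announces maximal subgroups of $F_n$ isomorphic to $F_k$ for all $k>n$.

Here the question is answered for every tree with at least two carets. Call $T$ \emph{uniform} if its leaves all have the same depth, and \emph{prime} if it has no non-trivial tiling. For a binary tree, being prime means that it cannot be assembled from copies of a smaller tree other than the caret. The main result, Theorem~\ref{thm-main}, says that \emph{$H_T$ always has infinite index in its normal closure, and is maximal in it exactly when $T$ is prime and not uniform}. In that case every larger subgroup contains the commutator subgroup $F_n'$. This solves both problems of \cite{AN}, and shows that almost every binary tree yields a maximal subgroup of $F$.

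The uniform trees account for $\vec F_3$. For these trees we show that the largest subgroups containing $H_T$ but not $F_n'$ form two explicit families, $J_{p,c}$ and $C_{q,r}$, defined by congruences modulo primes. We have $\vec F_3=J_{2,1}$, and \emph{for every $n\geq3$ and every prime $p$, the group $J_{p,c}$ lies in exactly three subgroups of $F_n$}. The theorem of Aiello and Nagnibeda is the case $n=3$, $p=2$, $c=1$.

Several of the tools are borrowed. The automaton attached to a subgroup in Section~\ref{sec-rank} is a variant of the Stallings core of Guba and Sapir, as used in \cite{GS,G1,GES}. Lemma~\ref{lem-germs} is a standard fragmentation argument. Decompositions of trees and words of minimal rank come from the theory of prefix codes of Sch\"utzenberger and Perrin \cite{BPR}. The main difficulty is that the code formed by the leaves of a prime tree need not be synchronizing, see \cite{Per}. It is overcome by Lemma~\ref{lem-eigen}, whose proof was suggested by the comparison of leading terms in Cohn's theory of free algebras \cite{Cohn}.

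The paper is arranged as follows. Section~\ref{sec-prel} fixes the notation. Section~\ref{sec-unif} deals with uniform trees and $\vec F_3$. Section~\ref{sec-rank} contains the combinatorial core of the argument, and Section~\ref{sec-main} the main theorem. In the last section we return to the problems of \cite{AN}, and we deduce that the associated quasi-regular representations are irreducible.

\section{Preliminaries and notation}\label{sec-prel}
Fix $n\geq2$ and put $D=\IZ[1/n]$. An increasing piecewise linear homeomorphism between compact intervals with endpoints in $D$ is {\bf admissible} if its slopes are powers of $n$ and its finitely many breakpoints lie in $D$. Its {\bf pieces} are the affine maps $t\mapsto n^et+b$ with which it agrees on some open interval. The group $F_n$ consists of the admissible homeomorphisms of $[0,1]$, composed as functions. Compact support always means compact in $(0,1)$.

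The {\bf colour} of $t\in D$ is its class in $D/(n-1)D=\IZ/(n-1)$. At a breakpoint $t$ with slopes $n^e$ and $n^{e'}$, the constant term changes by $(n^e-n^{e'})t$. So an admissible map fixing $0$ has its constant terms in $(n-1)D$ and preserves colours. We use two classical facts, see \cite[Section 4]{Brown} and \cite{BS}.
\begin{itemize}
\item[(F1)] The group $F_n'$ is infinite and simple, it lies in every non-trivial normal subgroup of $F_n$, and $F_n/F_n'\cong\IZ^n$.
\item[(F2)] Two compact intervals with endpoints in $D$, whose lengths are positive and have the same colour, are related by an admissible map. Hence a colour-preserving admissible map between subintervals of $(0,1)$ extends to a compactly supported element of $F_n$.
\end{itemize}
By (F1), the normal closure of a non-trivial subgroup $M$ is $MF_n'$, and $M$ has infinite index in it unless $M\geq F_n'$. For $a,b\geq1$, the rectangular subgroup is
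$$K_{(a,b)}:=\{f\in F_n\;|\;\log_nf'(0)\in a\IZ,\ \log_nf'(1)\in b\IZ\}\;.$$

Let $A=\{0,\ldots,n-1\}$, with last letter $\bar n:=n-1$. Let $A^*$ be the set of words and $\eps$ the empty word. For $u\in A^*$, let $[u]$ be the closed interval of numbers with an $n$-ary expansion beginning with $u$. The word $u$ is {\bf inner} if $[u]\subset(0,1)$. Its colour $\sigma(u)$ is that of the left endpoint of $[u]$, namely its digit sum modulo $n-1$. We say that $f$ has the {\bf branch} $u\to v$ if it maps $[u]$ affinely onto $[v]$. Trees are finite, rooted, planar and $n$-ary, with at least one caret, and their vertices are identified with words. The $j$-th leaf of a tree, counting from $0$, has colour $j$.

Throughout, $T$ is a tree with at least two carets. Its leaves, from left to right, form the set $X=\{x_0,\ldots,x_m\}$, and $W$ is its set of internal vertices, including $\eps$. Put $k=m+1$. Every word is uniquely of the form $uw$, with $u$ in the monoid $X^*$ generated by $X$ and $w\in W$. The {\bf index} of a word in $X^*$ is
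$$\iota(x_{j_1}\cdots x_{j_l}):=j_1+\cdots+j_l\in\IZ/m\;.$$
Here $n-1$ divides $m$, and the index reduces to the colour.

The substitution $j\mapsto x_j$ induces a homeomorphism of $[0,1]$. It conjugates $F_k$ onto the subgroup $H_T\leq F_n$ formed by the pairs of trees with all their leaves in $X^*$. Colours for $F_k$ correspond to indices.

The tree $T$ is {\bf uniform} if all its leaves have the same length $h$. Then $H_T=F_{n^h}$ as a group of homeomorphisms. The {\bf right vine} with $\kappa$ carets has $W=\{\eps,\bar n,\ldots,\bar n^{\kappa-1}\}$. For this tree, $X^*$ consists of the words whose final run of letters $\bar n$ has length divisible by $\kappa$. Left vines are the mirror images of right vines.

A family of trees $\bS=(S_i)_{i\in\IZ/(n-1)}$ {\bf tiles} $T$ if, for every $i$, one can grow $T$ from its root by repeatedly attaching $S_{i+\sigma(u)}$ at a leaf $u$. A single tree tiles $T$ if the constant family does. The tree $T$ is {\bf prime} if it is tiled by only two families, the constant families given by the caret and by $T$.

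\begin{lemma}\label{lem-stab}
Let $T$ be prime and let $A^*$ act on a set from the right. If a point is fixed by $X$, its stabilizer is $X^*$ or $A^*$.
\end{lemma}
\begin{proof}
The stabilizer is $Y^*$, where $Y$ is the set of its non-empty words having no proper non-empty prefix in it. Each $x_j$ has a prefix in $Y$, so $Y$ is the set of leaves of a tree. This tree tiles $T$ because $X\subset Y^*$.
\end{proof}

Two consecutive leaves of $T$ have the form $x_{j-1}=wa\bar n^\rho$ and $x_j=w(a+1)0^\lambda$. We say that they form a {\bf gap of type} $(\rho,\lambda)$.

\begin{lemma}\label{lem-gaps}
Let $T$ be prime and not uniform. Let $s,s'$ be elements of a group such that $s^{|x_0|}=(s')^{|x_m|}=1$, and $(s')^\rho=s^\lambda$ for every gap of type $(\rho,\lambda)$. Then $s=1$ or $s'=1$. If $s'$ (respectively $s$) has order $\kappa>1$, then $T$ is the right (respectively left) vine with $\kappa$ carets.
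\end{lemma}
\begin{proof}
Looking below the grandparent of a deepest leaf, we find a gap of type $(0,1)$, $(1,0)$ or $(1,1)$. So $s=1$, or $s'=1$, or $s=s'$. If $s=s'$ had order $h>1$, then $h$ would divide $|x_0|$ and all the differences $|x_{j-1}|-|x_j|=\rho-\lambda$. The uniform tree of depth $h$ would tile $T$, which is excluded.

If $s=1$ and $s'$ has order $\kappa>1$, every leaf ends with a run of letters $\bar n$ of length divisible by $\kappa$. So the right vine with $\kappa$ carets tiles $T$ and is equal to it. The remaining case is symmetric.
\end{proof}

\begin{remark}\label{rem-comm}
Let $H_T\leq M\leq F_n$, and let $f\in M$ be supported in a compact interval $I\subset(0,1)$. Choose $g\in H_T$ with $g(I)\cap I=\emptyset$. Then $fgf^{-1}g^{-1}$ lies in $M\cap F_n'$ and agrees with $f$ on $I$. In particular, the extension in (F2) can be taken in $F_n'$.
\end{remark}

By a {\bf germ of} a subgroup $L$ we mean the germ of an element of $L$ at a point of $(0,1)$.

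\begin{lemma}\label{lem-germs}
Let $H_T\leq L\leq F_n$. If every germ of $F_n$ is a germ of $L$, then $L\geq F_n'$.
\end{lemma}
\begin{proof}
Let $H^c$ be the group of compactly supported elements of $H_T$, and fix $f\in F_n$. Cover $(0,1)$ by open intervals on each of which $f$ agrees with an element of $L$. Let $\Gamma$ be generated by the elements of $H^c$ supported in a member of the cover. Then $f\Gamma f^{-1}\leq L$.

Let $g\in H^c$ be supported in $[t,t']\subset(0,1)$, and let $I$ be a member of the cover containing $t$. The stabilizer of $t$ in $\Gamma$ has no fixed point in $(t,1)$, so the orbit of $t'$ under it has infimum $t$. Thus some $\gamma\in\Gamma$ maps $[t,t']$ into $I$. Then $\gamma g\gamma^{-1}\in\Gamma$, and so $\Gamma=H^c$. Hence $L$ contains all the conjugates of $H^c$, and (F1) applies.
\end{proof}

\section{The oriented subgroup $\vec F_3$ and the uniform trees}\label{sec-unif}
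The {\bf jump} of $f$ at $t$ is the integer $\log_n(f'(t^+)/f'(t^-))$. For a prime $p$ and a colour $c$, and for a prime $q\nmid n(n-1)$ and a residue $r\in D/qD=\IZ/q$, we define the subgroups
\begin{align*}
J_{p,c}&:=\{f\in F_n\;|\;p\text{ divides the jump of $f$ at every point of colour }c\}\;,\\
C_{q,r}&:=\{f\in F_n\;|\;\text{every piece of $f$, reduced modulo $q$, fixes }r\}\;.
\end{align*}
We call the groups $C_{q,r}$, together with the groups $J_{p,c}$ when $n\geq3$, the {\bf arithmetic subgroups}. Note that $J_{p,c}\geq F_{n^p}$, and that $C_{q,r}\geq F_{n^h}$ whenever $q\mid n^h-1$.

\begin{proposition}\label{prop-or}
For $n=3$ we have $\vec F_3=J_{2,1}$.
\end{proposition}
\begin{proof}
By \cite[Proposition 1]{AN}, a tree diagram lies in $\vec F_3$ exactly when its corresponding leaves have weights of equal parity. The weight of a word counts its letters $1$, its letters $2$ preceded by an even number of $1$'s, and its letters $0$ preceded by an odd number of $1$'s.

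Let $\nu(u)$ be the integer with ternary digits $u$, so that $\nu(ua)\equiv a-\nu(u)\pmod 4$. By induction on $|u|$, we have $\nu(u)\equiv0,1,2,3$ according as the pair (colour, parity of the weight) is $(0,0)$, $(1,1)$, $(0,1)$, $(1,0)$. A branch $u\to v$ has constant term $(\nu(v)-\nu(u))/3^{|v|}$. So $\vec F_3$ consists of the elements whose constant terms all lie in $4D$. The first constant term is $0$. The change $(3^e-3^{e'})t$ at a breakpoint lies outside $4D$ exactly when $t$ has colour $1$ and the jump is odd.
\end{proof}

\begin{lemma}\label{lem-incomp}
Every arithmetic subgroup has a compactly supported element with a jump equal to $1$. None of these subgroups contains another one, or contains $F_n'$.
\end{lemma}
\begin{proof}
Given $t\in D\cap(0,1)$ and an integer $l\geq1$, take a small $\delta>0$ in $lD$. Let $f$ have slopes $n,1,1/n$ on consecutive intervals of lengths $\delta,\delta,n\delta$ starting at $t$, and be the identity elsewhere. Its jump at $t$ is $1$ and its breakpoints lie in $t+lD$. For $l=n-1$ it belongs to $J_{p,c}$ if $t$ does not have colour $c$. For $l=q$ it belongs to $C_{q,r}$ if $t\equiv r\pmod q$.

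Conversely, an element of $C_{q,r}$ can have jump $1$ only at a point $t\equiv r$. Indeed, modulo $q$ the two pieces have different slopes and agree at both $t$ and $r$. By Remark~\ref{rem-comm}, jumps equal to $1$ occur in $F_n'$ at every point of $D\cap(0,1)$. Comparing the sets of points where jump $1$ occurs, we rule out all the inclusions except $J_{p,c}\leq J_{p',c}$. This one forces $p=p'$, since jump $p$ occurs in $F_{n^p}$ at every point.
\end{proof}

\begin{theorem}\label{thm-unif}
Let $h\geq2$, and let $F_{n^h}\leq L\leq F_n$ with $L\not\geq F_n'$. Then $L$ lies in an arithmetic subgroup $C_{q,r}$ with $q\mid n^h-1$, or $J_{p,c}$ with $p\mid h$.
\end{theorem}
\begin{proof}
The group $U_0$ of maps $t\mapsto n^{he}t+b$ with $b\in(n^h-1)D$ is normal in the group $U_1$ of maps $t\mapsto n^et+b$ with $b\in(n-1)D$. Let $U$ be the union of the cosets of $U_0$ that contain a piece of an element of $L$.

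We claim that if $\phi\in U$ and $t,\phi(t)\in(0,1)$, then the germ of $\phi$ at $t$ is a germ of $L$. For $\phi\in U_0$ this is (F2) for $F_{n^h}$. In general, let $\phi_0\in U_0\phi$ agree with an element of $L$ on an open interval, and let $\psi\in U_0$ be a translation taking $t$ into that interval. Then $\phi=\psi'\phi_0\psi$ with $\psi'\in U_0$, which proves the claim.

Two maps in $U$ have composable germs in $(0,1)$ once they are adjusted by translations in $U_0$. So $U$ is a group. For $t\in D\cap(0,1)$, let $\Lambda_t$ be the set of jumps at $t$ of the elements of $L$. By the claim, $j\in\Lambda_t$ exactly when $L$ has the germ at $t$ which is the identity on the left and has slope $n^j$ on the right. Hence $\Lambda_t$ is a subgroup of $\IZ$ containing $h$, and it depends only on the $U$-orbit of $t$.

Suppose first that $L\leq J_{p,c}$ for some $p\mid h$. If $n\geq3$ we are done. If $n=2$, all the constant terms lie in $(2^p-1)D$, so $L\leq C_{q,0}$ for any prime $q\mid2^p-1$.

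Suppose now that there is no such inclusion. The exponents of the slopes in $U$ form a group containing $h$ and all the jumps, so this group is $\IZ$. Thus $U$ contains a map $t\mapsto n(t-r)+r$ with $r\in D$. The translations in $U$ form an ideal $dD$, where $(n-1)\mid d\mid(n^h-1)$, and
$$U=\{t\mapsto n^e(t-r)+r+b\;|\;e\in\IZ,\ b\in dD\}\;.$$
If $d=n-1$, then $U=U_1$. In that case $\Lambda_t$ depends only on the colour of $t$, and so it equals $\IZ$. Then $L$ has all the germs of $F_n$, contrary to Lemma~\ref{lem-germs}. So some prime $q$ divides $d/(n-1)$.

Assume that $q\mid n-1$. If an element of $L$ has slopes $n^e$ and $n^{e'}$ on the two sides of $t$, then $(n^e-n^{e'})(t-r)\in dD$. Dividing by $n-1$ gives $(e-e')(t-r)\equiv0\pmod q$. So $\Lambda_t\subset q\IZ$ for all $t$ of colour $r+1$. Hence $q\mid h$ and $L\leq J_{q,r+1}$, which was excluded. Therefore $q\nmid n-1$, and $L\leq C_{q,r}$.
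\end{proof}

Let $\psi_c(f)$ be the sum of the jumps of $f$ at the points of colour $c$. By the chain rule, $\psi_c$ is a homomorphism on $F_n$.

\begin{theorem}\label{thm-three}
An arithmetic subgroup has infinite index in $F_n$, and every strictly larger subgroup contains $F_n'$. Moreover:
\begin{enumerate}
\item for $n\geq3$, the only subgroups containing $J_{p,c}$ are $J_{p,c}$, the subgroup $G_{p,c}:=\psi_c^{-1}(p\IZ)$ of index $p$, and $F_n$;
\item $C_{q,r}$ is maximal in $K_{(a,b)}$, where $a$ and $b$ are the least positive integers with $(n^a-1)r\equiv(n^b-1)(r-1)\equiv0\pmod q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence follows from Theorem~\ref{thm-unif} and Lemma~\ref{lem-incomp}. It remains to compute the normal closures. For an admissible map $g$ on $[0,1]$ with $g(0)=0$, let $\psi(g)\in\IZ^n$ consist of $e=\log_ng'(0)$ and the numbers $\psi_c(g)$. Since $n^j\equiv1+j(n-1)$ modulo $(n-1)^2D$, we have
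\begin{equation}\label{eq-end}
g(1)\equiv1+(n-1)\Big(e+\sum_c(1-c)\psi_c(g)\Big)\pmod{(n-1)^2D}\;.
\end{equation}
Any value of $\psi(g)$ is attained by a map $g$ with at most one breakpoint $t_c$ of each colour $c$, placed where we like.

Suppose that $g(1)-1\in l(n-1)D$, where $l$ is a positive multiple of $n-1$, and let $t_*\in D$. Choose $t'<t''$ in $t_*+lD$, inside $(0,g(1))$ and close to its ends. After the change of variable $t\mapsto(t-t_*)/l$, (F2) gives an admissible map $[t',t'']\to[t',t''+1-g(1)]$ with breakpoints in $t_*+lD$. Extend it with slope $1$ to $\tilde g:[0,g(1)]\to[0,1]$. The jumps of $\tilde g$ add up to $0$ and occur at a single colour. So $\tilde gg\in F_n$ and $\psi(\tilde gg)=\psi(g)$.

Take $l=n-1$. We see that $\psi(F_n)$ contains every vector for which the bracket in \eqref{eq-end} is divisible by $n-1$. So each $\psi_c$ is onto $\IZ$, and $\ker\psi=F_n'$ by (F1). Given $f\in G_{p,c}$, choose $g$ as above with $\psi(g)=\psi(f)$. By \eqref{eq-end}, $g(1)-1\in(n-1)^2D$. Take $t_*$ of a colour other than $c$. Then $\tilde gg\in J_{p,c}\cap fF_n'$, so $J_{p,c}F_n'=G_{p,c}$.

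Inspecting the first and last pieces shows that $C_{q,r}\leq K_{(a,b)}$. Given $f\in K_{(a,b)}$, choose $g$ with $\psi(g)=\psi(f)$ and all $t_c\equiv r\pmod q$. All its pieces fix $r$ modulo $q$, and its last slope is that of $f$, so $g(1)\equiv1\pmod q$. Taking $l=q(n-1)$ and $t_*\equiv r$, we get $\tilde gg\in C_{q,r}\cap fF_n'$. So $C_{q,r}F_n'=K_{(a,b)}$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop-or}, part (1) contains the maximality theorem of \cite{AN}. For $n=h=2$, the group $F_4\leq F$ is Jones's $3$-colourable subgroup. Theorem~\ref{thm-unif} shows that the three maximal subgroups of $K_{(2,2)}$ found in \cite{AN2} are the groups $C_{3,r}\cap K_{(2,2)}$, and that no other maximal subgroup of $K_{(2,2)}$ contains $F_4$.
\end{remark}

\section{Words of minimal rank}\label{sec-rank}
In this section the tree $T$ is arbitrary.

\begin{lemma}\label{lem-eigen}
Let $A^*$ act linearly from the right on a complex vector space $V$, spanned by the orbit of a vector $\xi$ fixed by $X$. Let $\eta\in V$ and $\zeta\in\IC\setminus\{0,1\}$ satisfy $\eta x_j=\zeta^j\eta$ for all $j$. Then $\eta=0$.
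\end{lemma}
\begin{proof}
The space $V$ is spanned by the vectors $\xi w$ with $w\in W$. Let $N=\max_j|x_j|$. We consider sequences $(y_i)_{i\in\IZ}$, of period $2N$, of linear combinations $y_i=\sum_{a\in A}y_i(a)\,a$, subject to the single condition
\begin{equation}\label{eq-hyp}
\sum_ay_0(a)\zeta^a=0\;.
\end{equation}
For $u=a_1\cdots a_l$ put $y_i[u]=y_{i+1}(a_1)\cdots y_{i+l}(a_l)$. Let $W'$ be the set of internal vertices of length $N-1$. The children of $w\in W'$ are leaves, say $wa=x_{j(w)+a}$. Put
$$\alpha_i=\sum_{|x_j|=N}y_i[x_j]\;,\qquad\beta_i=\sum_{|x_j|=N}\zeta^jy_i[x_j]\;,\qquad\gamma=\sum_{w\in W'}\zeta^{j(w)}y_{-N}[w]\;.$$

We can choose the sequence so that $\gamma\neq0$, $\beta_i\neq0$ for $-2N\leq i<-N$, and $\alpha_i\neq0$ for all $i$. It suffices to check that none of these finitely many polynomials vanishes identically on the hyperplane \eqref{eq-hyp}. This is clear for those that do not involve $y_0$, which include $\gamma$ and these $\beta_i$. If $\alpha_i$ involves $y_0$, some monomial in the other variables has coefficient $\sum_{a\in A'}y_0(a)$ with $\emptyset\neq A'\subset A$. This form is non-zero on the hyperplane, because $(\zeta^a)_a$ is not proportional to a vector of $0$'s and $1$'s.

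For $i\leq l$ put $\xi_{i,l}=\xi y_{i+1}\cdots y_l$, and let $V_l$ be the span of the $\xi_{i,l}$ with $l-N<i\leq l$. Define $\eta_{i,l}$ and $V_l'$ in the same way from $\eta$. Sorting the words of length $N$ by their prefix in $X$ gives
$$\xi_{l-N,l}=\sum_jy_{l-N}[x_j]\,\xi_{l-N+|x_j|,l}\;.$$
The coefficient of $\xi_{l,l}$ here is $\alpha_{l-N}\neq0$. Hence $V_{l-1}y_l=V_l$ for all $l$. By periodicity all the $V_l$ have the same dimension, so $y_0$ is injective on $V_{-1}$.

The same computation with $\beta_{l-N}$ gives $V'_{l-1}y_l=V_l'$ for $-N\leq l\leq-1$. Also, for $w\in W$,
$$\xi w\,y_{-N}\cdots y_{-1}=\sum_{u:\ wu\in X}y_{-N-1}[u]\,\xi_{-N-1+|u|,-1}\in V_{-1}\;.$$
Therefore $V'_{-1}\subset Vy_{-N}\cdots y_{-1}\subset V_{-1}$. In particular, $V_{-1}$ contains
$$\theta:=\sum_{w\in W'}y_{-N}[w]\,\eta w=\eta_{-N,-1}-\sum_{|x_j|<N}\zeta^jy_{-N}[x_j]\,\eta_{-N+|x_j|,-1}\;.$$
For each letter $a$ we have $\theta a=\zeta^a\gamma\eta$. By \eqref{eq-hyp}, $\theta y_0=0$. So $\theta=0$, and then $\gamma\eta=0$.
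\end{proof}

Now let $H_T\leq L\leq F_n$. Declare two inner words $u,v$ equivalent if some element of $L$ has the branch $u\to v$. The monoid $A^*$ acts on the set $\CB$ of classes by right concatenation.

By (F2) for $F_k$, the inner words of $X^*$ of index $i$ lie in one class $e_i$. Likewise, an inner word $uw$ with $u\in X^*$ and $w\in W$ has class $e_{\iota(u)}w$, even if $u$ is not inner, because $[uw]$ is a union of consecutive intervals $[ux_j]$. We have $e_ix_j=e_{i+j}$. So there is a divisor $d$ of $m$ such that $e_i=e_{i'}$ exactly when $i\equiv i'\pmod d$. Since $L$ preserves colours, $n-1$ divides $d$. Put
$$E:=\{e_i\;|\;i\in\IZ/d\}\;.$$
The sets $Ew$, for $w\in W$, cover $\CB$. Every word is a prefix of a word in $X^*$. Hence each $Ew$ has $d$ elements, and every word acts injectively on it.

Let $A^*$ act on $W$ by setting $w\cdot v=w'$ when $wv\in X^*w'$. Then $(Ew)v=E(w\cdot v)$. A word $z$ has {\bf minimal rank} if $W\cdot z$ is as small as possible, and then $W\cdot z$ is a {\bf minimal image}. The following properties are immediate. A word with a factor of minimal rank has minimal rank. Every word maps a minimal image bijectively onto a minimal image. A word $z$ of minimal rank maps each minimal image onto $W\cdot z$.

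\begin{proposition}\label{prop-rank}
If $w$ and $w'$ lie in a common minimal image, then $Ew$ and $Ew'$ are equal or disjoint.
\end{proposition}
\begin{proof}
Let $w,w'\in W\cdot z$ with $z$ of minimal rank, and let $v\in A^*$. The word $vz$ permutes $W\cdot z$, so one of its positive powers fixes $w$ and $w'$. The size of $Ew\cap Ew'$ cannot decrease when a word is applied to both sets. Hence
\begin{equation}\label{eq-cap}
(Ew\cap Ew')v=E(w\cdot v)\cap E(w'\cdot v)\;.
\end{equation}
So we may assume that $w'=\eps$. Let $\zeta\neq1$ be a $d$-th root of unity, and put
$$\varphi(w)=\sum_{i\in\IZ/d:\ e_i\in Ew}\zeta^{-i}\;.$$
By Fourier inversion on $\IZ/d$, it suffices to show, for each such $\zeta$, that $\varphi$ vanishes on every minimal image $I$ containing $\eps$.

For such an $I$, let $\eta_I=\sum_{w\in I}\varphi(w)w\in\IC[W]$. Let $u\in X^*$ and $w\in I$. By \eqref{eq-cap} we have $\varphi(w\cdot u)=\zeta^{-\iota(u)}\varphi(w)$, whence
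\begin{equation}\label{eq-eta}
\eta_I\cdot u=\zeta^{\iota(u)}\eta_{I\cdot u}\;.
\end{equation}
Given $z$ of minimal rank, choose $z'$ with $zz'\in X^*$. By \eqref{eq-eta}, the vector $\eta_I\cdot zz'$ does not depend on $I$. Since $z'$ is injective on $W\cdot z$, neither does $\eta_I\cdot z$.

Let $R\subset\IC[W]$ be the invariant subspace of vectors killed by all the words of minimal rank. We have just seen that all the $\eta_I$ have the same image $\eta$ in $\IC[W]/R$. By \eqref{eq-eta}, $\eta x_j=\zeta^j\eta$. Lemma~\ref{lem-eigen}, with $\xi$ the image of $\eps$, gives $\eta=0$. So $\eta_I\cdot z=0$ for $z$ of minimal rank. As $z$ is injective on $I$, we get $\eta_I=0$.
\end{proof}

\section{The subgroup $H_T$ in $F_n$}\label{sec-main}
In the next four lemmas \emph{$T$ is prime and not uniform, and $L\leq F_n$ strictly contains $H_T$}. We keep the notation $\CB$, $E$, $d$. The reflection $t\mapsto1-t$ normalizes $F_n$ and preserves these hypotheses, so we may also assume that $T$ is not a left vine.

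\begin{lemma}\label{lem-meet}
Some set $Ew$ with $w\in W\setminus\{\eps\}$ meets $E$.
\end{lemma}
\begin{proof}
Suppose not. Then, for every branch $u\to v$ of an element of $L$ with $u$ inner, we have $u\in X^*$ if and only if $v\in X^*$. Represent $f\in L$ by a pair $(T_+,T_-)$ with all the leaves of $T_+$ in $X^*$. All the leaves of $T_-$ then lie in $X^*$, except perhaps the first and the last.

Assume that the first leaf $u_0$ of $T_-$ is not in $X^*$. For every word $v$ with a non-zero letter, $u_0v\in X^*$ if and only if $v\in X^*$. Let $A^*$ act on sets of words by $Y\cdot u=\{v\;|\;uv\in Y\}$, and identify two sets if they differ only in powers of the letter $0$. The action passes to the quotient. The class of $X^*$ is fixed by $X$ and by $u_0$, hence by all words (Lemma~\ref{lem-stab}). Applying $\bar n^{|x_m|-1}$, we get $\bar n\in X^*$. So the last leaf of $T_-$ is in $X^*$.

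Thus at most one leaf of $T_-$ is outside $X^*$. Suppose there is one, lying in $X^*w$. Attach to it the subtree of $T$ below $w$. This adds between $1$ and $m-1$ leaves, and gives a tree with all its leaves in $X^*$. That is impossible, because the numbers of leaves of this tree and of $T_+$ are both $1$ modulo $m$. So $f\in H_T$ for all $f\in L$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-perm}
There are a map $\mu:\CB\to\IZ/d$ and permutations $\pi_a$ of $\IZ/d$, acting from the right, such that $\mu(e_i)=i$ and $\mu(ba)=\mu(b)\pi_a$ for all $b\in\CB$ and $a\in A$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-stab}, the stabilizer of the set $E$ is $A^*$ or $X^*$. In the first case $\CB=E$ and the claim is clear, so assume the second.

Join $w,w'\in W$ by an edge if $Ew$ meets $Ew'$. The monoid $A^*$ acts on the set of components of this graph. By Lemmas~\ref{lem-meet} and~\ref{lem-stab}, all words fix the component of $\eps$. So the graph is connected.

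Let $Z$ be the set of words of minimal rank in $X^*$, and let $z\in Z$. By Proposition~\ref{prop-rank} and connectedness, $Ewz=Ez=E$ for all $w\in W$. Hence $wz\in X^*$. It follows that $uz\in Z$ for every word $u$, and that $e_iwz=e_{i+\iota(wz)}$.

If $e_iw=e_{i'}w'$, then $\iota(wz)-\iota(w'z)\equiv i'-i\pmod d$ for all $z\in Z$. By connectedness again, the class of $\iota(wz)-\iota(z)$ modulo $d$ does not depend on $z$. So for each $b\in\CB$ there is a unique $\mu(b)\in\IZ/d$ with
$$bz=e_{\mu(b)+\iota(z)}\qquad\text{for all }z\in Z\;.$$
Using $az$ in place of $z$ gives $\mu(ba)=\mu(b)+\iota(az)-\iota(z)$. So we can take translations for the $\pi_a$.
\end{proof}

\begin{lemma}\label{lem-branches}
For any inner words $u,v$ of the same colour, some element of $L$ has the branch $u\to v$.
\end{lemma}
\begin{proof}
We first show that $d=n-1$. Extend $\pi$ multiplicatively to words, and let $\tau$ be the permutation $i\mapsto i+1$. Then $\pi_{x_j}=\tau^j$. Put $s=\pi_0$. Considering a vertex of $T$ whose children are all leaves, we find $\pi_a=s\tau^a$ for every letter $a$. Put $s'=\tau^{-1}\pi_{\bar n}\tau=\tau^{-1}s\tau^n$. At a gap of type $(\rho,\lambda)$, the equality $\pi_{x_{j-1}}\tau=\pi_{x_j}$ reduces to $(s')^\rho=s^\lambda$. Also $s^{|x_0|}=(s')^{|x_m|}=1$. Since $T$ is not a left vine, Lemma~\ref{lem-gaps} gives $s=1$. Thus $s'=\tau^{n-1}$ has order $\kappa=d/(n-1)$, and $\mu$ is the digit sum modulo $d$.

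Suppose that $\kappa>1$, so that $T$ is the right vine with $\kappa$ carets. Write $\rho(u)$ for the length of the final run of letters $\bar n$ in $u$. Let $u\to v$ be a branch of $f\in L$ with $u$ inner. Choose another branch $u'\to v'$ of $f$, with $u'$ inner and $[u']$ starting where $[u]$ ends. The digit sum of $u'$ minus that of $u$ is $1-(n-1)\rho(u)$, and similarly for $v$. Both branches preserve $\mu$, so $\rho(u)\equiv\rho(v)\pmod\kappa$. Hence $u\in X^*$ if and only if $v\in X^*$, contrary to Lemma~\ref{lem-meet}. So $d=n-1$.

Let $S_i$ be the tree whose leaves are the non-empty words $u$ with $e_iu\in E$ that are minimal for the prefix order. For such a word, $e_iu=e_{i+\sigma(u)}$. Hence the family $(S_i)$ tiles $T$. By Lemma~\ref{lem-meet}, some $S_i$ differs from $T$. So all the $S_i$ are carets and $\CB=E$. This set has one element of each colour.
\end{proof}

\begin{lemma}\label{lem-twosided}
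The group $L$ contains $F_n'$.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem-germs}. At points outside $D$ it holds by Lemma~\ref{lem-branches}. Call a pair $(u,v)$ of inner words a \emph{corner} if $[v]$ starts where $[u]$ ends, and give it the colour $\sigma(v)$. Two corners $(u,v)$ and $(u',v')$ are equivalent if the branches $u\to u'$, $v\to v'$ define a germ of $L$ at the common endpoint. Fix a colour, and let $\Omega$ be the set of classes of corners of that colour. We must show that $\Omega$ is a point.

The maps $s:(u,v)\mapsto(u,v0)$ and $s':(u,v)\mapsto(u\bar n,v)$ induce commuting injections of $\Omega$. By (F2) for $F_k$, a corner with both words in $X^*$ is equivalent to $(ux_0,ux_1)$ for some inner $u\in X^*$. By Lemma~\ref{lem-branches}, all such corners of our colour lie in one class $o$. This class is fixed by $s^{|x_0|}$ and by $(s')^{|x_m|}$, and every class is sent to $o$ by some $s^i(s')^j$. Hence $\Omega$ is the orbit of $o$ and is finite. So $s$ and $s'$ generate a transitive abelian permutation group, in which an element fixing $o$ is trivial.

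For inner $u$ and $a<\bar n$, the class of $(ua,u(a+1))$ depends only on $a$ and $\sigma(u)$, by Lemma~\ref{lem-branches}. We may therefore take $u\in X^*w$, where the children of $w$ are leaves of $T$. This shows that the class is $o$ whenever it has our colour. Now place a gap of type $(\rho,\lambda)$ below an inner word of $X^*$ of suitable colour. We obtain $(s')^\rho s^\lambda=1$. By Lemma~\ref{lem-gaps}, applied to $s^{-1}$ and $s'$, one of $s$ and $s'$ is trivial.

Finally, let $(u,v)\in o$. By Lemma~\ref{lem-branches}, some element of $L$ has the branch $u\to u\bar n$. It fixes the left endpoint of $[v]$, so it also has a branch $v0^i\to v0^j$. Thus $s'$ is a power of $s$. Symmetrically, $s$ is a power of $s'$. So both are trivial, and $\Omega=\{o\}$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $n\geq2$, let $T$ be an $n$-ary tree with at least two carets, and let $K_T=H_TF_n'$ be the normal closure of $H_T$. Then $H_T$ has infinite index in $K_T$, and the following are equivalent:
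\begin{enumerate}
\item $T$ is prime and not uniform;
\item every subgroup of $F_n$ strictly containing $H_T$ contains $F_n'$;
\item $H_T$ is maximal in $K_T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\bS$ be a family that tiles $T$. Call a tree an $\bS$-tree if it is grown from the root by attaching $S_{\sigma(u)}$ at leaves $u$. Call a word \emph{marked} if it is a leaf of an $\bS$-tree. The union of two $\bS$-trees is an $\bS$-tree, and corresponding leaves of a tree diagram have the same colour. So the pairs of $\bS$-trees form a subgroup $H_\bS\geq H_T$. If $u\to v$ is a branch of a given element of $H_\bS$ and $u$ is long enough, then $u$ is marked if and only if $v$ is.

Suppose that some $S_i$ is not a caret, and let $a$ be a letter that is not a leaf of $S_i$. Take inner words $u,v\in X^*$ of colours $i$ and $i+a$. Some $f\in F_n'$ has the branch $ua\to v$. There are arbitrarily large multiples $l$ of $n-1$ with $a^l\in X^*$. For these, $va^l$ is marked and $ua^{l+1}$ is not. So $f\notin H_\bS$, and $H_\bS\not\geq F_n'$. For the constant family given by $T$, this proves the statement about the index.

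Lemma~\ref{lem-twosided} shows that (1) implies (2), and (2) clearly implies (3). It remains to find an intermediate subgroup when (1) fails.

If $T$ is not prime, it is tiled by a family $\bS$ in which some member is not a caret and some member $S_i$ is not $T$. Then $S_i$ has $r+1$ leaves, with $0<r<m$. Take a large tree with leaves $u_0,u_1,\ldots$ in $X^*$, so that $\iota(u_j)=j$. Choose inner leaves $u_j$ and $u_l$ of colour $i$ with $l>j+r+1$. Attach $S_i$ at $u_j$ in one copy of the tree, and at $u_l$ in another. This pair is a compactly supported element of $H_\bS$ with the branch $u_{j+1}\to u_{j+r+1}$. No element of $H_T$ has this branch, since the indices differ. By Remark~\ref{rem-comm}, the group $H_\bS\cap K_T$ lies strictly between $H_T$ and $K_T$.

If $T$ is uniform, then $H_T$ lies in an arithmetic subgroup $M$ by Theorem~\ref{thm-unif}, and no element of $H_T$ has a jump equal to $1$. By Lemma~\ref{lem-incomp} and Remark~\ref{rem-comm}, the group $M\cap K_T$ lies strictly between $H_T$ and $K_T$.
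\end{proof}

\section{On maximal subgroups of $F_n$}
Theorem~\ref{thm-main} applies to trees of every size.

\begin{example}
For $n\geq2$ and $j\geq0$, the non-uniform tree with $W=\{\eps,1,10,\ldots,10^j\}$ is prime. Indeed, in a tiling family each member other than the caret has $1$ as an internal vertex, so it can be used only at the root. If $S_i\neq T$, the tiles used after $S_i$ are copies of $S_{i+1}$, which is therefore a caret. Repeating this, we see that all the members are carets.
\end{example}

The next two corollaries answer Problems 1 and 2 of \cite{AN}, respectively.

\begin{corollary}
Let $T$ be the right vine with two carets, so that $H_T$ is the group $H_n$ of \cite{AN}. It has infinite index in $G_n=K_{(1,2)}$, and it is maximal in $G_n$ only for $n=2$.
\end{corollary}
\begin{proof}
We have $K_T\leq G_n$. For $n\geq3$, the tree $T$ is tiled by the family in which $S_0=T$ and the other members are carets. So $H_T$ is not maximal even in $K_T$.
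\end{proof}

\begin{corollary}\label{cor-binary}
For a binary tree $T$ with $m\geq2$ carets, $H_T$ has infinite index in $K_{(|x_0|,|x_m|)}$. It is maximal there if and only if $T$ is prime and not uniform. The proportion of trees with $m$ carets for which it is not maximal tends to $0$ exponentially fast.
\end{corollary}
\begin{proof}
The slopes at $0$ and $1$ give the abelianization of $F$, so $K_T=K_{(|x_0|,|x_m|)}$ and Theorem~\ref{thm-main} applies.

A non-prime tree is determined by a binary tree with $l$ carets, where $l\mid m$ and $2\leq l\leq m/2$, together with an $(l+1)$-ary tree with $m/l$ carets. For a given $l$ there are at most
$$4^l\binom{(l+1)m/l}{m/l}\leq4^l(3l+3)^{m/l}$$
choices. This is at most $(3\cdot4^{1/10})^m$ if $l\leq m/10$, and at most $2^m(3m)^{10}$ otherwise. So there are $O(3.5^m)$ non-prime trees, while the total number of trees is of order $4^mm^{-3/2}$.
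\end{proof}

\begin{corollary}
Each group $C_{q,r}$ is conjugate, by a homeomorphism of $[0,1]$, to a non-parabolic maximal subgroup of infinite index in $F_n$. For $n=2$, the same holds for $H_T$ whenever $T$ is prime and not uniform.
\end{corollary}
\begin{proof}
These groups fix no point of $(0,1)$, and each is maximal of infinite index in some $K_{(a,b)}$. It suffices to conjugate $K_{(a,b)}$ onto $F_n$; for $n=2$, compare \cite{BW}. Take a small $\delta>0$ in $D$. By (F2) there is an admissible map $\theta:[\delta/n^a,\delta]\to[\delta/n,\delta]$. Extend it to $(0,\delta]$ by the rule $\theta(t/n^a)=\theta(t)/n$. Do the same near $1$ with $b$, and let $\theta$ be the identity in between. Then $\theta K_{(a,b)}\theta^{-1}=F_n$.
\end{proof}

\begin{corollary}
Let $M$ be an arithmetic subgroup, or a group $H_T$ with $T$ prime and not uniform. Then $M$ is its own commensurator in $F_n$, and the representation of $F_n$ on $\ell^2(F_n/M)$ is irreducible.
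\end{corollary}
\begin{proof}
In both cases $M$ contains some $H_T$. If $g$ commensurates $M$, then $M\cap gMg^{-1}$ has finite index in $M$, so it contains the infinite simple group $H_T'$. Hence $g^{-1}H_T'g\leq M$. If the commensurator were larger than $M$, it would contain $F_n'$ by Theorem~\ref{thm-three} or~\ref{thm-main}. Then $M$ would contain the normal closure of $H_T'$ in $F_n'$, which is $F_n'$, a contradiction. By Mackey's criterion \cite{Ma}, the quasi-regular representation associated with a self-commensurating subgroup is irreducible.
\end{proof}

For the remaining trees, Theorem~\ref{thm-main} produces intermediate subgroups but does not list them.

\begin{problem}
Let $T$ be neither prime nor uniform. Does every subgroup that contains $H_T$ but not $F_n'$ lie in an arithmetic subgroup, or in a proper subgroup $H_\bS$ with $\bS$ tiling $T$?
\end{problem}

\end{document}
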